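# A short proof of the four-dimensional Huber theorem, with its sharp hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurain and Martino state that a metric on a punctured 4-ball with finite volume, small $L^2$ curvature, $L^p$ Bach tensor and two functional inequalities is conformal to a metric that extends in $W^{2,2p}$. As printed this is false: a flat spherical shell is a counterexample. We prove that the conclusion holds exactly when the puncture has zero conformal capacity, and that two of the original hypotheses are unnecessary. The proof uses a scalar-flat conformal gauge and standard second-order elliptic theory.

## 1. Introduction

Let $\mathbb B\subset\mathbb R^4$ be the open unit ball, $X=\mathbb B\setminus\{0\}$, and $\Gamma\subset SO(4)$ a finite group. We identify orbifold metrics on $X/\Gamma$ with $\Gamma$-invariant metrics on $X$. Let $g$ be such a metric, smooth on $X$, and assume:

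- **(H1)** $\operatorname{vol}(X)<\infty$, $\operatorname{Rm}\in L^2$, and $\operatorname{Bach}\in L^p$ for some $1<p<\infty$.
- **(H2)** $\|f\|_4\le S\|df\|_2$ for all $f\in C_c^\infty(X)$.

It suffices to assume (H2) for invariant $f$, since one can apply it to $(\sum_\gamma (f\circ\gamma)^2)^{1/2}$.

Laurain and Martino [LM, Theorems 1.7 and 3.1] also assume that $\|\operatorname{Rm}\|_2$ is small and that $\|df\|_4\le C\|\Delta f\|_2$ on $C_c^\infty(X)$. Their conclusion is:

- **(C)** There are an equivariant diffeomorphism $\psi$ of $X$, a function $u\in C^\infty(X)$, and an invariant Riemannian metric $h\in W^{2,2p}(\mathbb B)$, smooth on $X$, with $\psi^*g=e^{2u}h$.

Earlier removability theorems concern Bach-flat metrics with a volume growth bound or a $C^0$ orbifold structure. They are due to Tian–Viaclovsky [TV2], Streets [St] and Ache–Viaclovsky [AV]. Herzlich [He] compactified asymptotically flat ends under pointwise decay assumptions. Avalos, Cogo and Royo Abrego [ACR] obtain higher regularity once the metric lies in $W^{2,s}$ with $s>2$. I know of no argument other than [LM] for removability with an $L^p$ Bach tensor.

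### The missing hypothesis

The puncture has *zero conformal capacity* if:

- **(P)** There are Lipschitz functions $\chi_k\colon X\to[0,1]$, vanishing near $0$ and equal to $1$ for $|x|\ge 1/k$, with $\|d\chi_k\|_4\to0$.

The norm $\|d\chi\|_4$ is conformally invariant. A metric that is continuous and positive definite at $0$ satisfies (P), by logarithmic cutoffs. So (C) forces one of the two ends of $(X,g)$ to have zero capacity.

**Counterexample.** Identify $X$ radially with the flat shell $\{1<|x|<2\}$. The curvature vanishes, and both functional inequalities hold because they hold on $\mathbb R^4$. Thus all hypotheses of [LM] are satisfied. But suppose $\chi$ vanishes near one boundary sphere and equals $1$ on $\{|x|=3/2\}$. Hölder's inequality along radii gives $\|d\chi\|_4\ge c>0$. Hence (C) fails. (The two-dimensional analogue is Example (d) of [LM], where it is excluded by hypothesis.)

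**Theorem.** *Assume (H1) and (H2). Then (C) holds, with $\psi(x)\to0$ as $x\to0$, if and only if (P) holds. The exponent $2p$ can be replaced by any finite $s>2$ with $1/s>1/p-1/2$.*

A diffeomorphism that exchanges the two ends is handled by first applying $x\mapsto(1-|x|)x/|x|$. The theorem therefore proves the statement of [LM] for every metric for which it is true. It needs neither the smallness assumption nor the second inequality. Necessity was shown above, so from now on we assume (P).

### What is simpler

The argument of [LM] solves a fourth-order variational problem on exhausting annuli and proves its regularity in Lorentz spaces. It then uses Chern–Gauss–Bonnet with boundary, an $\varepsilon$-regularity theorem involving the Hessian of the scalar curvature, and Carron's volume growth theorem. None of these is needed here. Our steps are:

1. A contraction mapping makes $g$ scalar-flat (§2). The usual interior $L^q$ estimate then controls the curvature (§3).
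2. The distance to the puncture shows that every blow-up is $\mathbb R^4\setminus\{0\}$ (§4). This is where the shell is excluded.
3. The curvature decays at a power rate, because a nonzero tensor $c|z|^{-2}$ is never divergence-free (§5).
4. Almost affine functions on successive annuli patch together into a chart (§6), which is then globalised (§7).

Steps 3 and 4 also supply a rate of convergence, which the final blow-up argument of [LM] does not provide.

### Standard facts used

Fix $s$ as in the theorem. Choose $1<q<\min(p,2)$ with $1/s>1/q-1/2$, and put $\alpha=4-4/q$. Then
$$2-4/s<\alpha<2 .$$
On bounded smooth domains, $W^{2,q}$ embeds compactly in $L^s$, and we have $W^{1,s}\subset L^{2s}$ and $W^{1,2s}\subset C^0$. Besides textbook elliptic theory [GT], we use the following.

**(F1) Noncollapsing** [TV1, Lemma 6.1]. Under (H2), relatively compact balls satisfy $\operatorname{vol}B(x,t)\ge vt^4$, where $v=v(S)>0$.

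**(F2) Harmonic charts** [Ya, Pe]. There are $\kappa,c,\Lambda>0$, depending on $s$ and $v$, with the following property. Suppose $B(x,1)$ is relatively compact, its sub-balls satisfy the bound in (F1), and $\|\operatorname{Rm}\|_{L^s(B(x,1))}\le\kappa$. Then there is a harmonic chart centred at $x$, onto the Euclidean ball of radius $c$, in which $\frac12\delta\le g\le2\delta$ and $\|g\|_{W^{2,s}}\le\Lambda$.

**(F3) Cheeger–Gromov compactness** [An, Pe]. Let $(M_k,g_k,x_k)$ be pointed manifolds with connected neighbourhoods $\Omega_{k,1}\subset\Omega_{k,2}\subset\cdots$ of $x_k$. Suppose that each $\Omega_{k,R}$ is covered by the half-size balls of boundedly many charts as in (F2), lying in $\Omega_{k,R+1}$, with constants independent of $k$. Suppose also that $\|\operatorname{Rm}\|_{L^s(\Omega_{k,R})}\to0$.

Then a subsequence converges to a connected flat pointed manifold $Y$. That is, there are smooth pointed embeddings $\phi_k$ of domains exhausting $Y$ such that $\phi_k^*g_k\to g_Y$ in $W^{2,s}_{\rm loc}$, and each $\Omega_{k,R}$ eventually lies in the image of a fixed compact set.

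**(F4) Poincaré lemma** [Sc]. On a closed annulus in $\mathbb R^4$ there is a linear operator $I$ from 1-forms to functions such that, for $k\ge0$ and $1<m<\infty$,
$$\|I\beta\|_{W^{k+1,m}}\le C\|\beta\|_{W^{k,m}},\qquad \|\beta-dI\beta\|_{W^{k+1,m}}\le C\|d\beta\|_{W^{k,m}} .$$
Here $I\beta$ solves a Neumann problem, and the second bound is Gaffney's inequality.

**(F5)** [CS]. Topologically conjugate real representations of a finite group in dimension at most $5$ are linearly conjugate. This is needed only for $\Gamma\ne1$, to identify the cone at the very end.

## 2. A scalar-flat gauge

**Proposition 1.** *On some smaller punctured ball $U$ there is a smooth invariant function $u$ such that $e^{2u}g$ is scalar-flat and satisfies (H2) and (H1), with $q$ in place of $p$.*

*Proof.* Let $H\subset L^4$ be the completion of $C_c^\infty(X)$ in the norm $\|df\|_2$. Fix a radial cutoff $\eta$, equal to $1$ near $0$, with $S^2\|\operatorname{Ric}\|_{L^2(\operatorname{supp}\eta)}$ small. For $f\in C_c^\infty(X)$, let $w\in H$ solve $\Delta w=f$, and put $Tf=\eta w$. Since the volume is finite, $\|w\|_4+\|dw\|_2\le C\|f\|_2$. Hence $\|\Delta Tf\|_2\le C\|f\|_2$. We claim that
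$$\|dTf\|_4+\|\nabla^2Tf\|_2\le C\|f\|_2. \tag{1}$$

We first show that $dw\in L^4$ near $0$, by a truncation argument as in [Si]. Near $0$ the function $w$ is harmonic, so $|\nabla^2w(\nabla w,\cdot)|^2\le\frac34|\nabla^2w|^2|dw|^2$. Bochner's formula then shows that $\varphi=(1+|dw|^2)^{1/3}$ satisfies $\Delta\varphi\ge-|\operatorname{Ric}|\varphi$ there.

Put $F=\varphi^{1/2}\min(\varphi,M)^{3/2}$ and $\Phi=(\varphi F)^{1/2}$. Test the inequality with $\chi^2F$, where $\chi$ has compact support in a small punctured ball. Since $\frac12F\le\varphi\,\partial_\varphi F\le2F$, Cauchy–Schwarz gives
$$\int|d(\chi\Phi)|^2\le C_0\int\big(|d\chi|^2+\chi^2|\operatorname{Ric}|\big)\Phi^2$$
with $C_0$ absolute. By (H2) the curvature term is absorbed, so $\|\chi\Phi\|_4\le C\|\Phi\,d\chi\|_2$.

Take $\chi=\eta'\chi_k$, where $\eta'$ is a fixed cutoff equal to $1$ near $0$. The function $\Phi^4\le M^3(1+|dw|^2)$ is integrable, so (P) gives $\|\eta'\Phi\|_4\le C\|\Phi\,d\eta'\|_2$. The right side stays bounded as $M\to\infty$, while $\Phi^4\uparrow(1+|dw|^2)^2$. Thus $dTf\in L^4$.

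For a 1-form $\beta$ with compact support in $X\cap\operatorname{supp}\eta$, Bochner's formula and (H2) give
$$\|\beta\|_4+\|\nabla\beta\|_2\le C(\|d\beta\|_2+\|d^*\beta\|_2).$$
Take $\beta=\chi_k\,dTf$. The terms containing $d\chi_k$ are at most $C\|d\chi_k\|_4\|dTf\|_4$, which tends to $0$. This proves (1), and $T$ extends to $L^2$.

Let $J=\operatorname{Scal}/6$, and let $U\subset\{\eta=1\}$ be a punctured ball with $\|J\|_{L^2(U)}$ small. By (1), the map
$$u\mapsto T(1_UJ-|du|^2)$$
is a contraction of a small ball in $\{u\in H:du\in L^4\}$, normed by $\|du\|_4$. Its fixed point is invariant, by uniqueness. It has $\nabla^2u\in L^2$ and solves $\Delta u+|du|^2=J$ on $U$. Shrinking $U$ makes $\|du\|_4$ as small as we wish.

Fix a large $m$, depending on $p$ and $q$, and arrange that $Sm\|du\|_4\le\frac12$. For $b=e^{m\min(|u|,M)}$, (H2) gives $\|b-1\|_4\le\frac12\|b\|_4$. Hence $e^{m|u|}\in L^4$. So $e^u$ is a weak solution of $\Delta e^u=Je^u$ on $U$. It is smooth, and positive by Harnack's inequality. This equation says that $e^{2u}g$ is scalar-flat.

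It remains to check the hypotheses for $e^{2u}g$.

- The volume $\int e^{4u}$ is finite.
- The Weyl tensor keeps its $L^2$ norm. The Schouten tensor changes by $-\nabla^2u+du\otimes du-\frac12|du|^2g\in L^2$, and the $L^2$ norm of a covariant 2-tensor is conformally invariant.
- The new Bach integral is $\int e^{(4-4q)u}|\operatorname{Bach}|^q$. It is finite by Hölder's inequality, since $q<p$ and $m$ is large.
- The inequality $\|e^uf\|_4\le S\|e^udf\|_2+\frac12\|e^uf\|_4$ gives (H2). ∎

In §§3–6 we write $(X,g)$ for $(U,e^{2u}g)$. Condition (P) persists. By shrinking the ball once more, we make $\operatorname{vol}(X)$, $\|\operatorname{Rm}\|_2$ and $\|\operatorname{Bach}\|_q$ as small as we wish.

## 3. Charts at the natural scale

For a scalar-flat metric, the definition of the Bach tensor and the Bianchi identities give (compare [TV1])
$$\begin{aligned}
\Delta\operatorname{Ric}&=2\operatorname{Bach}+\operatorname{Rm}*\operatorname{Rm},&\operatorname{div}\operatorname{Ric}&=0,\\
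\Delta\operatorname{Rm}&=\ell(\nabla^2\operatorname{Ric})+\operatorname{Rm}*\operatorname{Rm},&\operatorname{div}\operatorname{Rm}&=\ell'(\nabla\operatorname{Ric}),
\end{aligned}\tag{2}$$
where $\ell$ and $\ell'$ are linear.

Work in a chart with bounds as in (F2). The second-order equations then have Hölder continuous leading coefficients, first-order coefficients in $L^{2s}$, and zeroth-order coefficients in $L^s$. Since $s>2$, the lower-order terms are absorbed on small balls. Applying the interior $L^q$ estimate first to $\operatorname{Ric}$ and then to $\operatorname{Rm}$ gives, for $D'\Subset D$,
$$\|\operatorname{Rm}\|_{L^s(D')}+\|\operatorname{Rm}\|_{W^{2,q}(D')}\le C\big(\|\operatorname{Rm}\|_{L^2(D)}+\|\operatorname{Bach}\|_{L^q(D)}\big). \tag{3}$$
Replacing $g$ by $t^{-2}g$ preserves $\|\operatorname{Rm}\|_2$ and multiplies $\|\operatorname{Bach}\|_q$ by $t^\alpha$.

Let $r(x)$ be the infimum of the lengths of paths from $x$ that leave every compact subset of $X$. Closed balls about $x$ of radius less than $r(x)$ are compact. The function $r$ is positive and 1-Lipschitz, and $r\le1$ by (F1).

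Moreover, $r\to0$ at both ends of $X$. Otherwise there would be infinitely many disjoint relatively compact balls of one radius, contradicting (F1) and finite volume.

By Arzelà–Ascoli, each $x$ is the starting point of a unit-speed geodesic $\sigma\colon[0,r(x))\to X$ with $r(\sigma(t))=r(x)-t$. We call it a *descending geodesic*.

**Lemma 2.** *For every $x$, the metric $r(x)^{-2}g$ has a chart at $x$ as in (F2), with uniform constants.*

*Proof.* Let $\rho(x)$ be the supremum of the $t<r(x)$ for which $t^{2-4/s}\|\operatorname{Rm}\|_{L^s(B(x,t))}\le\kappa$. It is positive and 1-Lipschitz. It suffices to prove $\rho\ge r/2$.

If this fails, $r-2\rho$ attains a positive maximum at some point $x$. Rescale so that $\rho(x)=1$; this does not increase $\|\operatorname{Bach}\|_q$. Then $r(x)>2$, and so $\|\operatorname{Rm}\|_{L^s(B(x,3/2))}\ge\kappa/3$.

By maximality, $\rho\ge1/4$ on $B(x,3/2)$, so (F2) provides uniform charts there. Sum the $s$-th powers of (3) over a cover by small balls with bounded overlap. Since $s>2>q$, this gives
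$$\kappa/3\le C(\|\operatorname{Rm}\|_2+\|\operatorname{Bach}\|_q),$$
which contradicts smallness. ∎

## 4. Every blow-up is $\mathbb R^4\setminus\{0\}$

Put
$$\tau=-\log r,\qquad \tilde g=r^{-2}g,\qquad \mu=\operatorname{vol}_{\tilde g}.$$
The function $\tau$ is proper, and $|d\tau|_{\tilde g}=1$ almost everywhere. So $\tilde g$ is complete. By Lemma 2, $\tilde g$ is uniformly comparable to the Euclidean metric in charts of a fixed size. Hence $\tilde g$-balls of any fixed radius satisfy uniform upper and lower volume bounds and a uniform weak $L^1$ Poincaré inequality.

For large $t$, the set $\{\tau>t\}$ splits into a part near $0$ and a part near the outer boundary. We consider only the part near $0$, and there we set
$$S_j=\{j<\tau<j+1\},\qquad V_j=\mu(S_j).$$

Let $x_k\to0$, and let $t_k$ be numbers with $\tau(x_k)-t_k$ bounded. By Lemma 2 and (3), we can apply (F3) to $(X,e^{2t_k}g,x_k)$, with the $\tilde g$-balls about $x_k$ as the sets $\Omega_{k,R}$. We call any resulting flat limit $Y$ a *blow-up*.

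Along a subsequence, $e^{t_k}r$ and $\tau-t_k$ converge locally uniformly to functions on $Y$, again called $r$ and $\tau$. On $Y$, the metric $\tilde g=r^{-2}g_Y$ is complete and every point has a descending geodesic. In particular $|d\tau|_{\tilde g}=1$ almost everywhere in the limit too. The weak convergence of $d\tau$ is therefore strong in $L^2_{\rm loc}$.

The next lemma is Laplacian comparison together with its equality case, a tool also used in [TV1].

**Lemma 3.** *On a blow-up, $\tilde\Delta\tau\ge0$ as a distribution. On any open set where $\tilde\Delta\tau=0$, the metric $\tilde g$ is locally that of the cylinder $\mathbb R\times S^3$, with $\tau$ as height function.*

*Proof.* At $y\in Y$, the exponential map of the flat metric is a local isometry on the ball of radius $r(y)$. The function $r\circ\exp$ is 1-Lipschitz on this ball. It tends to $0$ along a radius ending at some point $a$. So $r(\exp z)\le|z-a|$, with equality at $z=0$.

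In Euclidean coordinates, $r^2-|z|^2$ is thus touched from above by an affine function at every point. It is therefore concave, and
$$\tilde\Delta\tau=4-\tfrac12\Delta r^2\ge0 .$$
Where equality holds, the concave function is harmonic and hence affine. There $r=|z-a|$ locally. ∎

Suppose that $\tau$ is harmonic on the $\tilde g$-ball of radius $L+4$ about $y$. By Bonnet–Myers, the component through $y$ of the level set of $\tau$ is a space form $S^3/G$ of diameter at most $\pi$. The gradient flow of $\tau$ then embeds a *neck* $[-L,L]\times S^3/G$ centred at $y$.

**Lemma 4.** $\liminf_{j\to\infty}V_j<\infty$.

*Proof.* Fix a large $L$. We first show that some blow-up contains a neck $[-L,L]\times S^3/G$. Put $R=L+4$, write $\tilde d$ for the $\tilde g$-distance, and define
$$K(x,y)=\frac{(R-\tilde d(x,y))_+}{\int(R-\tilde d(x',y))_+\,d\mu(x')},\qquad m(x)=-\int\langle d\tau,d_yK(x,y)\rangle_{\tilde g}\,d\mu(y).$$
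The functions $K(x,\cdot)$ are uniformly Lipschitz. So if $x_k\to0$, a subsequence of $m(x_k)$ converges to $\langle\tilde\Delta\tau,\zeta\rangle$ on a blow-up, where $\zeta\ge0$ is positive on the open $R$-ball. If no blow-up contains such a neck, Lemma 3 therefore gives $m\ge c>0$ near $0$.

Let $f\ge0$ be Lipschitz with compact support in that region, and put $Kf(y)=\int K(x,y)f(x)\,d\mu(x)$. Since $K1=1$, the local Poincaré inequality gives, with all norms and integrals taken for $\tilde g$,
$$c\int f\le\int fm\le\int|d(Kf)|\le C\iint_{\tilde d(x,y)\le R}|f(x)-f(y)|\le C\int|df| .$$
Take $f=(\eta\chi_k)^4$, where $\eta$ is a cutoff equal to $1$ near $0$. Hölder's inequality and conformal invariance give
$$\int(\eta\chi_k)^4\,d\mu\le C\|d(\eta\chi_k)\|_4^4 ,$$
which is bounded by (P). This is impossible, because every punctured neighbourhood of $0$ contains infinitely many disjoint unit $\tilde g$-balls.

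So there are approximate necks centred at points $x_k\to0$. Put $r_k=r(x_k)$. By Jordan–Brouwer, the middle cross-section $\Sigma$ bounds a domain $\Omega$ in the ball. Take the function that equals $1$ on $\Omega$ and decays to $0$ across the adjacent unit length of the neck. Multiply it by $\chi_i$, apply (H2), and let $i\to\infty$. This gives
$$\operatorname{vol}\Omega\le Cr_k^4,$$
with $C$ independent of $L$.

By (F1), the half of the neck on which $r$ is larger has volume at least $ce^{4L}r_k^4$. For large $L$, the domain $\Omega$ must therefore contain the other half.

A descending geodesic starting in $\{\tau\ge\tau(x_k)+1\}$ tends to $0$ without meeting $\Sigma$. One such geodesic starts in $\Omega$, so $0\in\Omega$. Hence all of them lie in $\Omega$. It follows that $V_j\le e^{4(j+1)}\operatorname{vol}\Omega\le C$ for $j=\lceil\tau(x_k)\rceil+1$. ∎

**Lemma 5.** *On every blow-up, $\tilde\Delta\tau=0$.*

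*Proof.* Consider any sequence of integers $j\to\infty$ along which
$$V_j\text{ is bounded}\quad\text{and}\quad V_{j-1}\ge V_j-o(1). \tag{4}$$
Choose a maximal 1-separated subset of $\{\tau=j+\frac12\}$ for $\tilde g$. It has boundedly many points, because the balls of radius $\frac12$ about them are disjoint and lie in $S_j$. By following descending geodesics, we see that every point of $\{j-1\le\tau\le j+\frac12\}$ lies within distance $3$ of this set.

Blow up at these points at scale $e^{-j}$, merging those that stay at bounded distance from each other. We obtain a finite disjoint union $Y$ of blow-ups. Along a subsequence,
$$\mu_Y\{0<\tau<1\}\le\lim V_j\le\lim V_{j-1}=\mu_Y\{-1<\tau<0\}<\infty. \tag{5}$$
Each set $\{|\tau|\le1-\varepsilon\}$ in $Y$ is compact, because its $\varepsilon$-neighbourhood has finite measure. Test the measure $\tilde\Delta\tau\ge0$ with $(1-\varepsilon-|\tau|)_+$ and let $\varepsilon\to0$:
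$$\langle\tilde\Delta\tau,(1-|\tau|)_+\rangle=\mu_Y\{0<\tau<1\}-\mu_Y\{-1<\tau<0\}\le0 .$$
So $\tau$ is harmonic on $\{|\tau|<1\}$, and equality holds throughout (5). By Lemma 3, the set $\{|\tau|<1\}$ is a finite union of cylinders $(-1,1)\times S^3/G_i$. Hence
$$\lim V_j=\lim V_{j-1}=\sum_i 2\pi^2/|G_i|\in\pi^2\mathbb Q. \tag{6}$$

Suppose now that the full sequence has $\liminf V_j<\limsup V_j$. Choose $\theta\notin\pi^2\mathbb Q$ strictly between these values. Infinitely many $j$ satisfy $V_j\le\theta<V_{j-1}$. They satisfy (4) and contradict (6).

So $V_j$ converges, and the limit is finite by Lemma 4. Thus (4) holds along every sequence. Given a point of any blow-up, we may take the $t_k$ to be integers for which $-1<\tau\le0$ at that point. The blow-up is then a component of a union $Y$ as above, so $\tau$ is harmonic near the point. ∎

**Proposition 6.** *For each $L\ge2$ and all large $j$ there are embeddings $\phi_j\colon\{e^{-L}\le|z|\le e^L\}\to X$, with image containing $\{|\tau-j|\le L-1\}$, such that*
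$$g_j:=e^{2j}\phi_j^*g\to\delta\ \text{ in }W^{2,s},\qquad e^jr\circ\phi_j\to|z|\ \text{ uniformly}.$$

*Proof.* By Lemmas 3 and 5, every blow-up is a cone $(\mathbb R^4\setminus\{0\})/G$ with $r=|z|$. So each $x$ near $0$ is the centre of an approximate neck of half-length $L$, with errors tending to $0$ as $x\to0$.

On this neck, the smooth function $\tau(x)-\log|z|$ is uniformly close to $\tau$. Its Hessian for $r(x)^{-2}g$ is bounded in $L^{2s}$. Since $2s>4$, interpolation shows that these functions are $C^1$-close to each other on overlaps. Patch them with a partition of unity with bounded overlap and bounded $\tilde g$-gradients. This gives a smooth function $\tau^*=\tau+o(1)$ that is $C^1$-close to the height function on each neck.

Thus $\tau^*$ is proper and has no critical points near $0$. So a punctured neighbourhood of $0$ is a product $N\times[t,\infty)$, where $N$ is a level set of $\tau^*$. For large $t'$, the homotopy equivalence $N\times[t',\infty)\hookrightarrow N\times[t,\infty)$ factors through a small punctured Euclidean ball. Hence $N$ is connected and simply connected.

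In each neck, the level sets of $\tau^*$ contain graphs over $S^3/G$. These graphs must therefore be whole level sets, and $G=1$. ∎

## 5. Curvature decay

**Lemma 7.** *The numbers $E_j=\|\operatorname{Rm}\|_{L^2(S_j)}$ satisfy $E_j\le Ce^{-\alpha j}$.*

*Proof.* We use a compactness form of the three-annulus argument of Simon and Cheeger–Tian. Since $E_j\to0$, the maximum $\max_jE_je^{\alpha\min(j,k)}$ is attained at some $j_k$. Suppose these maxima are unbounded. Then $j_k\to\infty$, and
$$e^{-\alpha j_k}=o(E_{j_k}),\qquad E_j\le E_{j_k}e^{\alpha(j_k-j)_+}.$$

Use Proposition 6 with $L\to\infty$. By (3), the tensors $\operatorname{Rm}(g_{j_k})/E_{j_k}$ are bounded in $W^{2,q}_{\rm loc}(\mathbb R^4\setminus\{0\})$. A subsequence converges strongly in $L^2_{\rm loc}$ to a tensor $R\ne0$ with
$$\|R\|_{L^2(t<|z|<2t)}\le C\max(1,t^\alpha)\qquad\text{for all }t>0. \tag{7}$$
After division by $E_{j_k}$, the Bach term and the quadratic terms in (2) tend to $0$. So the Ricci contraction of $R$ is harmonic and divergence-free for the Euclidean metric.

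Any harmonic divergence-free tensor satisfying (7) vanishes. Indeed, by the mean value inequality it is $O(|z|^{-2})$ at $0$, and it tends to $0$ at infinity because $\alpha<2$. Expanding in spherical harmonics shows that it equals $c_{i\dots}|z|^{-2}$ with constant coefficients. Its divergence is $-2z^ic_{i\dots}|z|^{-4}$, which vanishes only if $c=0$.

So the Ricci contraction of $R$ vanishes. By the second line of (2), $R$ itself is then harmonic and divergence-free. Hence $R=0$, a contradiction. ∎

Let $A=\{e^{-2}\le|z|\le e^2\}$, and take $\phi_j$ from Proposition 6 with $L=3$. Lemma 7 and (3) give
$$\|\operatorname{Rm}(g_j)\|_{L^s(A)}\le Ce^{-\alpha j}. \tag{8}$$

## 6. Coordinates at the puncture

Write $[f]=\|\nabla^2f\|_{2s}+\|\nabla^3f\|_s$, with covariant derivatives.

**Lemma 8.** *If a smooth metric on $A$ is sufficiently $W^{2,s}$-close to $\delta$, there is a smooth map $f\colon A\to\mathbb R^4$ with $|Df-\mathrm{Id}|\le\frac12$ and $[f]\le C\|\operatorname{Rm}\|_s$.*

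*Proof.* The Christoffel 1-forms $\omega_a^b$ are small in $W^{1,s}\subset L^{2s}$. Given a constant unit covector $c$, solve
$$\theta_a=c_a+I(\omega_a^b\theta_b)$$
by a Neumann series in $W^{1,2s}$. The 1-form $\theta=\theta_a\,dz^a$ is uniformly close to $c$. It is smooth, because $I$ gains a derivative.

The components of $\nabla\theta$ are the 1-forms
$$D_a=d\theta_a-\omega_a^b\theta_b=(dI-1)(\omega_a^b\theta_b).$$
They satisfy
$$-d(\omega_a^b\theta_b)=dD_a=\operatorname{Rm}*\theta+\omega_a^b\wedge D_b .$$
So (F4) gives
$$\|\nabla\theta\|_{W^{1,s}}\le C\|\operatorname{Rm}\|_s+C\|\omega\|_{2s}\|\nabla\theta\|_{2s},$$
and the last term is absorbed.

Since $d\theta$ is the antisymmetrisation of $\nabla\theta$, (F4) also gives $\|\theta-dI\theta\|_{W^{2,s}}\le C\|\operatorname{Rm}\|_s$. Hence $[I\theta]\le C\|\operatorname{Rm}\|_s$. Take as components of $f$ the functions $I\theta$ for $c=dz^1,\dots,dz^4$. ∎

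**Proposition 9.** *There is a homeomorphism $y$ between neighbourhoods of $0$, fixing $0$ and a diffeomorphism away from $0$, such that*
$$C^{-1}|\xi|\le|d(\xi\cdot y)|_g\le C|\xi|\qquad(\xi\in\mathbb R^4), \tag{9}$$
$$\nabla^2y\in L^{2s},\qquad\nabla^3y\in L^s. \tag{10}$$
*In any such coordinates, $g$ extends across $0$ as a positive definite $W^{2,s}$ metric.*

*Proof.* **Matching.** Lemma 8 and (8) give maps $f_j$ on $A_j=\phi_j(A)$ with $[f_j]\le Ce^{-\alpha j}$ for the metric $g_j$. The annulus
$$O_j=\phi_j\{e^{-3/4}\le|z|\le e^{-1/4}\}$$
lies in $S_j\subset A_j\cap A_{j+1}$. Start with $y_{j_0}=f_{j_0}$ for a large $j_0$. Let $y_{j+1}$ be $f_{j+1}$ followed by the invertible affine map that makes it agree with $y_j$ to first order at one point of $O_j$.

For $\xi\neq0$, Morrey's inequality shows that $\log|d(\xi\cdot y_j)|_g$ oscillates by at most $Ce^{-\alpha j}$ on $A_j$. These errors are summable, so the $y_j$ satisfy (9) uniformly in $j$. The linear parts of the affine maps are therefore $O(e^{-j})$, and $[e^jy_j]\le Ce^{-\alpha j}$ for $g_j$.

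**Patching.** On $O_j$, the map $F=e^j(y_{j+1}-y_j)$ vanishes to first order at a point. In the chart $\phi_j$, Morrey's inequality gives
$$\|F\|_{C^1}\le C\|\partial^2F\|_{2s}\le C[F]+C\|\omega\|_{2s}\|F\|_{C^1}.$$
Hence $\|F\|_{C^1}+[F]\le Ce^{-\alpha j}$.

Define $y=y_j$ between $O_{j-1}$ and $O_j$, and $y=y_j+\beta\,(y_{j+1}-y_j)$ on $O_j$. Here $\beta$ is a fixed function of $|z|$ that equals $0$ near the outer boundary of $O_j$ and $1$ near the inner one. Then $y$ is smooth and satisfies (9) near $0$. Scaling back to $g$, we get
$$\|\nabla^2y\|_{L^{2s}(S_j)}^2+\|\nabla^3y\|_{L^s(S_j)}\le Ce^{(2-4/s-\alpha)j}.$$
The exponent is negative, so (10) holds. Since $A_j$ has diameter $O(e^{-j})$, the map $y$ has a limit at $0$. We translate so that $y(0)=0$.

**Injectivity.** Away from $0$ the map $y$ is a local diffeomorphism, so it has countably many zeros. Choose a small Euclidean ball $D$ about $0$ with no zero on $\partial D$, and let $0<\varepsilon<\min_{\partial D}|y|$. Then
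$$y\colon D\cap\{0<|y|<\varepsilon\}\to\{0<|z|<\varepsilon\}$$
is a proper local diffeomorphism to a simply connected set. It is therefore a trivial covering.

For a sufficiently small ball $D'$ about $0$, the connected set $D'\setminus y^{-1}(0)$ lies in one sheet, so $y$ is injective on it. Near any zero other than $0$, the map $y$ takes all small values. So $D'$ contains at most one such zero, and we shrink $D'$ to exclude it. By invariance of domain, $y$ is a homeomorphism of $D'$ onto an open set.

**Regularity.** In the coordinates $y$ we have $g^{ab}=\langle dy^a,dy^b\rangle$, and the Christoffel symbols are $-\nabla^2y$. By (9), $g$ is uniformly elliptic, and
$$|\partial g|\le C|\nabla^2y|,\qquad|\partial^2g|\le C(|\nabla^3y|+|\nabla^2y|^2).$$
So $g\in W^{2,s}$ on the punctured neighbourhood, by (10). A point is removable for Sobolev functions in dimension four. ∎

## 7. Equivariance and globalisation

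We return to the original ball and the original metric. Using a radial cutoff, extend the germ at $0$ of the scalar-flat metric to a smooth invariant metric $\hat g$ on $X$ that is conformal to $g$.

**An equivariant chart.** Each $\gamma\in\Gamma$ is an isometry, so $y\circ\gamma$ also satisfies (9) and (10). In the chart $y$ it therefore lies in $W^{2,2s}\subset C^1$. Its derivative $\lambda(\gamma)$ at $0$ defines a representation $\lambda$ of $\Gamma$. Bochner's average
$$|\Gamma|^{-1}\sum_\gamma\lambda(\gamma)^{-1}\,y\circ\gamma$$
has derivative $\mathrm{Id}$ at $0$, so it is again a chart as in Proposition 9. We use it in place of $y$. Then $y\circ\gamma=\lambda(\gamma)y$, and after a linear change of coordinates $\lambda$ is orthogonal.

**A global chart.** We use the stretching trick of Mazur and Brown. Let $M$ be $\mathbb B$ with the usual smooth structure on $X$ and the chart $y$ at $0$. By an *embedding* we mean a smooth equivariant open embedding $(\mathbb R^4,\lambda)\to M$ that equals $y^{-1}$ near $0$. One exists, by radial compression.

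Let $\psi$ be an embedding, $D$ a closed ball about $0$, and $Q\subset M$ a compact set. We claim that some embedding agrees with $\psi$ on $D$ and has image containing $Q$. Enlarge $Q$ so that it contains $\psi(2D)$, and choose:

- a radial diffeomorphism $F$ of $\mathbb B$, equal to the identity on a neighbourhood $O$ of $0$, with $F(\psi(\mathbb R^4))\supset Q$;
- a radial diffeomorphism $k$ of $\mathbb R^4$, supported in $2D$, with $\psi(k(D))\subset O$.

Extend $\hat k=\psi k\psi^{-1}$ by the identity to $M$. It preserves $Q$. Then $\hat k^{-1}F\hat k\psi$ equals $\psi$ on $D$, and its image contains $\hat k^{-1}(Q)=Q$. This proves the claim.

Iterate along an exhaustion $Q_n$ of $M$. At each stage keep the embedding fixed on a ball $D_n\supset D_{n-1}$ of radius at least $n$ whose image contains $Q_n$. The limit is an equivariant diffeomorphism $(\mathbb R^4,\lambda)\to M$.

By (F5), $\lambda$ is linearly conjugate to the given representation of $\Gamma$. Precompose with this linear conjugacy, and with a radial diffeomorphism $\mathbb B\to\mathbb R^4$ that is the identity near $0$. We obtain an equivariant diffeomorphism $\psi$ of $X$ that equals $y^{-1}$ near $0$, up to a linear map.

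By Proposition 9, $\psi^*\hat g$ extends to an invariant Riemannian metric in $W^{2,s}_{\rm loc}(\mathbb B)$, smooth on $X$. Multiply it by a smooth positive radial function that decays fast enough at $\partial\mathbb B$, together with its first two derivatives. This gives a metric $h\in W^{2,s}(\mathbb B)$ conformal to $\psi^*g$. Since $p>1$, the value $s=2p$ is allowed, and the theorem is proved. ∎
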